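# A short proof of the sharp bound on the number of clique sizes in uniform hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n-f(n,k)$ be the largest number of distinct sizes of maximal cliques in an $n$-vertex $k$-uniform hypergraph. Yang, Yu and Zhang proved that $f(n,k)=\Theta_k(L_k(n))$ for $k\ge3$, where $L_k$ is the $k$-th function of the inverse Ackermann hierarchy. They also proved that the threshold for Gao's layered trees is $c(n,k)=\log_2L_k(n)+O_k(1)$. We give a self-contained proof of both statements from three short lemmas. The proof also finds the leading constant: $f(n,k)=(1+o(1))L_k(n)$.

## 1. Introduction

Logarithms have base 2, and a *$k$-graph* is a $k$-uniform hypergraph. A vertex set is *complete* if all its $k$-subsets are edges. A *clique* is an inclusion-maximal complete set. Let $g(n,k)$ be the largest number of distinct clique sizes in an $n$-vertex $k$-graph, and put $f(n,k)=n-g(n,k)$.

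Write $F^{\circ t}$ for the $t$-th iterate of $F$. Following [8], define
$$L_2(x)=\max\{2,\log\max\{1,x\}\},\qquad L_k(x)=\min\{t\in\mathbb Z_{\ge0}:L_{k-1}^{\circ t}(x)\le16\}\quad(k\ge3).$$
Thus $L_3(n)=\log^*n+O(1)$.

A *$(d,C)$-layered tree* is a rooted tree of depth at most $d$, with nodes ordered $v_0,v_1,\dots$ so that parents precede their children and $\deg(v_i)\le2^{C+i}$. Let $N_0(d,C)$ be the largest number of nodes in such a tree; Lemma 2 shows that it is finite. Put
$$c(n,k)=\min\{C\in\mathbb Z_{\ge0}:n-C\le N_0(k-1,C)\}.$$

### Previous results

Work of Moon and Moser [6], Erdős [2] and Spencer [7] gives $f(n,2)=\log n+O(1)$. Erdős showed that $f(n,3)\le\log^*n+O(1)$ and asked whether $f(n,3)$ is unbounded (Erdős Problem 775; see [5]). Gao [5] introduced layered trees and proved that $f(n,k)\to\infty$ for every $k\ge3$. Yang and Zhang (see [8]) proved $f(n,3)=\Theta(\log^*n)$.

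The best previous result is due to Yang, Yu and Zhang [8, Theorem 1.1]. For every fixed $k\ge3$,
$$f(n,k)=\Theta_k(L_k(n)),\qquad c(n,k)=\log L_k(n)+O_k(1),\qquad f(n,k)=\Theta_k\big(2^{c(n,k)}\big).\tag{1}$$

### What is new

We give a much shorter proof of (1), in the following stronger form.

**Theorem.** *Let $k\ge3$, $n>16$ and $L=L_k(n)$. Then*
$$L-\log L-5\ \le\ f(n,k)\ \le\ L+16k+30\tag{2}$$
*and*
$$L/4\ \le\ 2^{c(n,k)}\ \le\ 4(L+16k+32).\tag{3}$$

Since $L_k(n)\to\infty$, this gives all three statements in (1). It also gives the new asymptotic formula $f(n,k)=(1+o(1))L_k(n)$. In particular, Erdős's bound for $k=3$ is asymptotically exact.

The proof in [8] has eighteen lemmas. Ours has three and quotes no outside result. The savings are as follows.

* **Lower bound.** Gao's insertion tree has a node for every clique size and branches on *subsets* of clique complements. This loses an exponential, which [8] recovers by a multilevel analysis of first carriers, virtual counts and quiet segments. We keep only a sparse sequence of cliques and branch on *single vertices*. The loss then never occurs (Lemma 1).
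* **Layered trees.** One induction bounds the size of every tree we need (Lemma 2). We do not reduce to depth-first order. We also need no separate construction of large trees, because Lemma 1 extracts them from hypergraphs.
* **Upper bound.** As in [8], we add selector vertices whose links are $(k-1)$-graphs. We put all the links on one vertex set and make the selectors mutually exclusive. The sets of clique sizes then combine by union, so there are no sumsets or density estimates (Lemma 3).

The idea of inserting cliques into a tree of bounded depth is Gao's, and Lemma 2 is a quantitative version of his finiteness argument [5]. The set pairs in Lemma 1 form a skew Bollobás system [1, 4]. Branching on the vertices of a set that must be hit is a standard device, used for example in [3]. The doubling construction for graphs in Lemma 3 is a variant of those in [6, 8].

## 2. Notation

**Covers.** A *cover* of a $k$-graph is the complement of a clique. Every cover meets every *non-edge*, that is, every $k$-set that is not an edge. By definition, $f(n,k)$ is the least possible number of integers in $\{0,\dots,n-1\}$ that are not cover sizes of an $n$-vertex $k$-graph.

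**Trees.** For an integer $a\ge1$, an *$a$-tree* is a rooted tree with nodes $0,1,\dots,m-1$ in which parents precede their children and node $i$ has at most $a2^i$ children.

**Ackermann functions.** On the nonnegative integers, define
$$A_1(t)=2t,\qquad A_2(t)=2^t,\qquad A_k(t)=A_{k-1}^{\circ t}(16)\quad(k\ge3).$$
These functions are strictly increasing, and for all $j\ge1$,
$$A_{j+1}(t+1)=A_j(A_{j+1}(t)),\qquad A_{j+1}(t)\ge2^t.\tag{4}$$
The identity is immediate. The other claims follow by induction on $j$: if $A_j(t)\ge2t$ for all $t$, then $A_{j+1}$ at least doubles at each step, so $A_{j+1}(t)\ge2^t\ge2t$.

For $k\ge3$, real $x\ge0$ and integers $t\ge0$, we have
$$L_k(x)\le t\iff x\le A_k(t).\tag{5}$$
Indeed, this equivalence holds for $k=2$ when $t\ge2$. Applying the case $k-1$ a total of $t$ times shows that $L_{k-1}^{\circ t}(x)\le16$ if and only if $x\le A_k(t)$, which gives the case $k$.

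In particular, $L_k$ is nondecreasing and unbounded. Also, $n\le A_k(t)$ implies $2^n\le A_{k-1}(n)\le A_k(t+1)$, so
$$L_k(2^n)\le L_k(n)+1\qquad(k\ge3).\tag{6}$$

## 3. From hypergraphs to trees

**Lemma 1.** *Let $k\ge2$, $n\ge1$ and $a=f(n,k)+1$. There is an $a$-tree of depth at most $k-1$ whose number of nodes $m$ satisfies $n\le a2^m$.*

*Proof.* If $n\le a$, a single node suffices, so assume $n>a$. Take an $n$-vertex $k$-graph with $g(n,k)$ clique sizes. Any $a$ consecutive integers in $\{0,\dots,n-1\}$ include a cover size.

Choose covers $D_0,D_1,\dots$ as follows. Put $s_i=a+|D_0|+\dots+|D_{i-1}|$. As long as $s_i<n$, choose a cover $D_i$ with
$$s_i-a<|D_i|\le s_i.$$
Then $s_0=a$ and $s_i<s_{i+1}\le2s_i$. Hence $|D_i|\le a2^i$, and the process stops with covers $D_0,\dots,D_{m-1}$, where $n\le s_m\le a2^m$.

Each $D_j$ is larger than all the earlier covers together, so it has a vertex $x_j$ that lies in none of them. By maximality, adding $x_j$ to the clique complementary to $D_j$ creates a non-edge $S_j\cup\{x_j\}$, where $S_j$ is a $(k-1)$-set disjoint from $D_j$. Every earlier cover meets this non-edge and avoids $x_j$. Therefore
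$$S_j\cap D_j=\varnothing,\qquad S_j\cap D_i\ne\varnothing\quad(i<j).\tag{7}$$

Starting from the root $0$, we insert the nodes $1,\dots,m-1$ in order. We label the tree edges by vertices, maintaining two properties for every node $i$:

1. The edges from $i$ to its children have distinct labels, all in $D_i$.
2. The edges on the path from the root to $i$ have distinct labels, all in $S_i$.

To insert $j$, walk down from the root along edges with labels in $S_j$, choosing arbitrarily, until no further step is possible. Say the walk stops at node $i<j$. By (7) there is a vertex $x\in S_j\cap D_i$. Attach $j$ as a child of $i$ by an edge labelled $x$.

Property 1 persists because the walk stopped at $i$, so no other edge from $i$ to a child has label $x$. For property 2, all labels on the path to $j$ lie in $S_j$. The labels before $x$ are distinct and lie in $S_i$, whereas $x\in D_i$ does not lie in $S_i$.

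By property 1, node $i$ has at most $|D_i|\le a2^i$ children. By property 2, its depth is at most $|S_i|=k-1$. ∎

## 4. The size of a tree

**Lemma 2.** *Let $d\ge1$. If an $a$-tree of depth at most $d$ has $m$ nodes, then*
$$a2^m\le A_{d+1}\big(a+\lceil\log a\rceil+3\big).$$

*Proof.* Put $w_i=4a\cdot2^i$. For integers $0\le x<y\le m$, call the open interval $(x,y)$ *$j$-deep* if every node in it has depth greater than $d-j$. We prove by induction on $j=0,\dots,d$ that
$$w_y\le A_{j+1}(w_x)\quad\text{whenever $(x,y)$ is $j$-deep.}\tag{8}$$

A $0$-deep interval contains no node, so $y=x+1$ and $w_y=2w_x=A_1(w_x)$.

Now let $j\ge1$ and let $(x,y)$ be $j$-deep. Its nodes of depth $d-j+1$, say $p-1$ of them, cut it into $p$ intervals that are $(j-1)$-deep. By (4) we have $w_x\le A_{j+1}(\lceil\log w_x\rceil)$. The induction hypothesis and the identity in (4) therefore give
$$w_y\le A_j^{\circ p}(w_x)\le A_{j+1}\big(p+\lceil\log w_x\rceil\big).\tag{9}$$
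The parents of the cutting nodes have depth $d-j$, so they are not in $(x,y)$. They precede their children, so they lie in $\{0,\dots,x\}$. Hence
$$p\le1+a(1+2+\dots+2^x)\le w_x/2.$$
Also $\lceil\log w_x\rceil\le w_x/2$, since $w_x$ is a positive even integer. Thus (9) implies (8).

Finally, $(0,m)$ is $d$-deep, and its cutting nodes are the children of the root. Apply (9) to it, with $j=d$, $p\le a+1$ and $\lceil\log w_0\rceil=\lceil\log a\rceil+2$. Since $a2^m\le w_m$, the lemma follows. ∎

## 5. The construction

**Lemma 3.** *Let $k\ge2$, $t\ge16$ and $n\ge1$ be integers. Some $n$-vertex $k$-graph has a cover of every size $s\le n-k+1$ in the interval*
$$[\,2t+15k,\ \ 2A_k(t)+15k\,].$$
*For $k\ge3$, the left endpoint can be lowered to $t+15k+16$.*

*Proof.* We use induction on $k$.

**The case $k=2$.** We first show that for all integers $r\ge0$ and $1\le b<2^{r+1}$, some graph on $b+2r$ vertices has cliques of all sizes $1,\dots,b$.

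For $b=1$, take an edgeless graph. For $b\ge2$, put $p=\lfloor b/2\rfloor$ and $q=\lceil b/2\rceil$. By induction on $b$, take a graph on $p+2(r-1)$ vertices with cliques of sizes $1,\dots,p$. Join it completely to the disjoint union of $K_1$ and $K_q$, and then add an isolated vertex. The result has $b+2r$ vertices and has cliques of sizes
$$1,\qquad 2,\dots,p+1,\qquad q+1,\dots,q+p.$$
Since $q\le p+1$, these include all of $1,\dots,b$.

For the lemma we may assume $n>2t$, as otherwise there is nothing to prove. Take the graph above with $r=t$ and $b=\min\{n-2t,\,2^{t+1}-1\}$. Add vertices adjacent to all others until there are $n$ vertices; this does not change the covers. The cover sizes include all integers from $2t$ to
$$b+2t-1=\min\{n-1,\ 2^{t+1}+2t-2\}.$$
This suffices because $2t-2\ge30$.

**The step from $k-1$ to $k\ge3$.** We may assume $n>t$. Take a set $U$ of $n-t$ vertices and $t$ further vertices $z_0,\dots,z_{t-1}$.

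For $0\le i<t$, apply the induction hypothesis with $A_k(i)\ge16$ in place of $t$. By (4), it gives a $(k-1)$-graph $G_i$ on $U$ with a cover of every size $s\le|U|-k+2$ in
$$[\,2A_k(i)+15(k-1),\ \ 2A_k(i+1)+15(k-1)\,].$$
These $t$ intervals fit end to end. Since $A_k(0)=16$, their union is
$$[\,15k+17,\ \ 2A_k(t)+15k-15\,].\tag{10}$$

Let $H$ be the $k$-graph whose edges are all $k$-subsets of $U$ and all sets $e\cup\{z_i\}$ with $e$ an edge of $G_i$.

Suppose that $Y$ is a clique of $G_i$ with $|Y|\ge k-2$. Then $Y\cup\{z_i\}$ is complete in $H$. No vertex of $U$ can be added to it, because $Y$ is maximal in $G_i$. No other $z_j$ can be added, because $z_i$, $z_j$ and any $k-2$ vertices of $Y$ form a non-edge. So $Y\cup\{z_i\}$ is a clique of $H$.

Thus a cover of $G_i$ of size $s\le|U|-k+2$ yields a cover of $H$ of size $s+t-1$. Shifting (10) by $t-1$, we find that $H$ has a cover of every size at most $n-k+1$ in
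$$[\,t+15k+16,\ \ 2A_k(t)+15k+(t-16)\,].$$
Since $t\ge16$, this proves both assertions. ∎

## 6. Proof of the theorem

Recall that $k\ge3$, $n>16$ and $L=L_k(n)\ge1$.

**Upper bound on $f$.** Apply Lemma 3 with $t=L+16$. By (5), $n\le A_k(t)$. Hence every integer from $L+15k+32$ to $n-k+1$ is a cover size. Counting the other integers in $\{0,\dots,n-1\}$ gives
$$f(n,k)\le(L+15k+32)+(k-2)=L+16k+30.$$

**Lower bound on $f$.** Put $a=f(n,k)+1$. Lemmas 1 and 2 give $n\le A_k(a+\lceil\log a\rceil+3)$. By (5),
$$L\le a+\lceil\log a\rceil+3\le f(n,k)+\log a+5.$$
If $a\le L$, this gives $f(n,k)\ge L-\log L-5$. If $a>L$, then $f(n,k)\ge L$. This proves (2).

**Lower bound on $c$.** Put $C=c(n,k)$. There is a $(k-1,C)$-layered tree with $m\ge n-C$ nodes, and it is a $2^C$-tree. By Lemma 2,
$$n\le2^n\le2^{C+m}\le A_k(2^C+C+3)\le A_k(4\cdot2^C).$$
By (5), $L\le4\cdot2^{c(n,k)}$.

**Upper bound on $c$.** Now put $a=f(2^n,k)+1$ and $C=\lceil\log a\rceil+1$. Lemma 1, applied with $2^n$ vertices, gives an $a$-tree of depth at most $k-1$ with $m\ge n-\log a\ge n-C$ nodes. Node $i$ has degree at most $a2^i+1\le2^{C+i}$, so the tree is $(k-1,C)$-layered. Hence $c(n,k)\le C$. By (2) and (6),
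$$2^{c(n,k)}\le4a\le4\big(L_k(2^n)+16k+31\big)\le4(L+16k+32).$$
This proves (3), and with it the theorem. ∎

## References

[1] B. Bollobás, On generalized graphs, *Acta Math. Acad. Sci. Hungar.* 16 (1965), 447–452.

[2] P. Erdős, On cliques in graphs, *Israel J. Math.* 4 (1966), 233–234.

[3] P. Erdős and L. Lovász, Problems and results on 3-chromatic hypergraphs and some related questions, in *Infinite and Finite Sets* (Keszthely, 1973), North-Holland, 1975, 609–627.

[4] P. Frankl, An extremal problem for two families of sets, *European J. Combin.* 3 (1982), 125–127.

[5] J. Gao, On cliques in hypergraphs, arXiv:2510.14804 (2025).

[6] J. W. Moon and L. Moser, On cliques in graphs, *Israel J. Math.* 3 (1965), 23–28.

[7] J. H. Spencer, On cliques in graphs, *Israel J. Math.* 9 (1971), 419–421.

[8] J. Yang, L. Yu and L. Zhang, On the distinct maximal-clique sizes in $k$-uniform hypergraphs, arXiv:2607.27837 (2026).
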